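\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\inc}{\mathit{inc}}
\newcommand{\dec}{\mathit{dec}}
\newcommand{\go}{\mathit{go}}
\newcommand{\oi}{{\bar\imath}}
\newcommand{\pa}{\parallel}

\title{Bisimilarity of Two Independent One-Counter Nets\\ Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider two one-counter nets that run side by side and never communicate.
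We show that strong bisimilarity of such products is undecidable, even if each
counter first grows and then only shrinks. It follows that strong bisimilarity
is undecidable for the class PAD of process rewrite systems and for ground tree
rewrite systems.
\end{abstract}

\section{Introduction}

A one-counter net (OCN) consists of a finite control and one counter over $\N$,
which can be incremented and decremented but cannot be compared with zero.
Equivalence checking for a single such system is well understood. Strong
bisimilarity is PSPACE-complete, even in the presence of zero tests
\cite{BGJ14}. Hofman, Lasota, Mayr and Totzke \cite{HLMT16} obtained the same
bound for strong and weak simulation, whereas weak bisimilarity is undecidable
\cite{May03a}.

How much of this survives parallel composition? If two counters share a control,
then strong bisimilarity is undecidable by Jan\v{c}ar's theorem on Petri nets
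\cite{Jan95}, and simulation is undecidable already between such a system and an
OCN \cite{AAH14}. Both reductions use the shared control to coordinate the
counters. For systems without communication, the known results on strong
bisimilarity point the other way. It is decidable for basic parallel processes
(BPP) \cite{CHM93}, in fact PSPACE-complete \cite{Jan03}, and it is decidable for
normed processes of the algebra PA, which has both sequential and parallel
composition \cite{HJ99}. It is also decidable for pushdown automata
\cite{Sen05}, with an Ackermannian upper bound \cite{JS19}.

Mayr's hierarchy of process rewrite systems \cite{May00} classifies these models
by their use of sequential and parallel composition. The results above settle
the decidability of strong bisimilarity for seven of its nine classes. The
exceptions \cite{Srb04} are PA and PAD, the latter being the least class of the
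hierarchy that contains both PA and pushdown automata. Bisimilarity between a
PAD process and a finite-state process is decidable \cite{JKM01}, but to our
knowledge the problem for two PAD processes has remained open. The same holds
for the closely related ground tree rewrite systems (GTRS) \cite{Loe03,GL14}.

\subsubsection*{Our contribution.}
We show that undecidability needs neither communication, nor a stack, nor zero
tests: strong bisimilarity is undecidable for the free interleaving of two OCNs.
This strengthens the theorem of \cite{Jan95} to Petri nets that are disjoint
unions of two nets with one unbounded place each. Since such products are both
PAD processes and ground tree rewrite systems, it also settles the problem for
these two classes. It does not settle PA.

The table shows the status of strong bisimilarity, with the new entries in bold.

\begin{center}
\begin{tabular}{|l|l|}
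\hline
OCN, one-counter automata & PSPACE-complete \cite{BGJ14}\\ \hline
BPP & PSPACE-complete \cite{Jan03}\\ \hline
pushdown automata & decidable \cite{Sen05}\\ \hline
PA & open; decidable if normed \cite{HJ99}\\ \hline
OCN $\pa$ OCN & \textbf{undecidable}\\ \hline
PAD, GTRS & \textbf{undecidable}\\ \hline
Petri nets & undecidable \cite{Jan95}\\ \hline
\end{tabular}
\end{center}

Section~\ref{sec:result} states the result and explains the idea.
Section~\ref{sec:prelim} recalls approximants and puts the halting problem into
a suitable form. The two nets are defined in Section~\ref{sec:construction} and
analyzed in Section~\ref{sec:correctness}. Section~\ref{sec:conclusion} lists
what remains open.

\section{Statement of the Result}\label{sec:result}

A labeled transition system consists of a set of states and, for each action $a$
from a finite alphabet, a step relation $\step{a}$ between states.

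\begin{definition}
A relation $R$ on states is a \emph{bisimulation} if for all $(s,s')\in R$ every
step $s\step{a}u$ is matched by a step $s'\step{a}u'$ with $(u,u')\in R$, and
vice versa. The largest bisimulation is \emph{strong bisimilarity}, written
$\sim$.
\end{definition}

\begin{definition}
A \emph{one-counter net} has a finite set of control states and a finite set of
transitions $(p,a,d,q)$, where $p,q$ are control states, $a$ is an action and
$d\in\{-1,0,1\}$. Its configurations are the pairs $pc$ with $c\in\N$. The
transition $(p,a,d,q)$ induces a step $pc\step{a}q(c+d)$ whenever $c+d\ge0$. The
net is \emph{one-reversal} if no run contains an increment after a decrement.
\end{definition}

\begin{definition}
The \emph{product} of two transition systems has the states $s\pa k$, where $s$
belongs to one system and $k$ to the other. Its steps are
$s\pa k\step{a}s'\pa k$ for $s\step{a}s'$, and $s\pa k\step{a}s\pa k'$ for
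$k\step{a}k'$.
\end{definition}

Thus each step of a product moves exactly one component, and neither component
can influence the other. We study the following problem.

\begin{center}
\begin{tabular}{ll}
\multicolumn{2}{l}{\textbf{Bisimilarity for Products of OCNs}}\\ \hline
\textsc{Input:} & OCNs $\mathcal N_0$ and $\mathcal N_1$, configurations $s,s'$
of $\mathcal N_0$, and a configuration $k$ of $\mathcal N_1$.\\
\textsc{Question:} & $s\pa k\ \sim\ s'\pa k$ ?
\end{tabular}
\end{center}

\begin{theorem}\label{thm:main}
Bisimilarity for products of OCNs is undecidable. More precisely, it is
$\Pi^0_1$-complete, even for one-reversal nets.
\end{theorem}

\begin{corollary}\label{cor:pad}
Strong bisimilarity is undecidable for PAD and for ground tree rewrite systems.
\end{corollary}

\begin{remark}
Without the common component $k$, the question is in PSPACE \cite{BGJ14}, and
$s\sim s'$ implies $s\pa k\sim s'\pa k$. What is undecidable is whether $k$
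hides a given difference between $s$ and $s'$.
\end{remark}

\paragraph{Outline of the proof.}
The starting point is that a product can compute a minimum.

\begin{example}\label{ex:min}
Consider states $D(v)$, for $v\in\N$, with the steps $D(v)\step{d}D(v)$ and
$D(v+1)\step{d}D(v)$, and one further step $D(0)\step{a}D(0)$. Then
$D(u)\pa D(v)\sim D(\min(u,v))$. So for $u,v\ge1$, one of the two components can
be decremented \emph{unnoticed} if and only if $u\ne v$.
\end{example}

The existence of an unnoticed step therefore tests two independent counters for
disequality. We use this to iterate a function $f$ that multiplies its argument
by a rational number depending on a residue. We compare a state $A(n)$ with a
defective copy $B(n)$ that lacks one self-loop. In a product, $B(n)$ can make up
for the missing loop by an unnoticed step, unless the other counter equals
$f(n)$. In that case the only possible substitute is a step of the other
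component from $A(f(n))$ to $B(f(n))$. The defect has then moved to the other
net, and the argument repeats with the roles exchanged. The defect is eventually
exposed exactly if the iteration halts.

The minimum hides the larger counter only as long as the smaller one cannot
grow. We therefore guess a large initial value and make $f$ decreasing.

Several ingredients are classical. The arithmetic coding is due to Minsky
\cite{Min67} and Conway \cite{Con72}, and guessing a resource bound in advance is
familiar from lossy counter machines \cite{May03b}. Distances serve as
bisimulation invariants as in \cite{Jan03}. That a deviation from the intended
play should lead to identical processes is the principle of Defender's forcing
\cite{JS08}. What we add is the disequality test and its use to move a defect
between components.

\section{Preliminaries}\label{sec:prelim}

\subsection{Approximants}

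Let $\sim_0$ be the full relation, and let $s\sim_{h+1}s'$ hold if every step of
either state is matched by an equally labeled step of the other such that the
targets are related by $\sim_h$. We use the following standard facts
\cite{Mil89}. Each $\sim_h$ is an equivalence that contains $\sim$. On finitely
branching systems, $\sim$ is the intersection of all $\sim_h$. Finally,
replacing a component of a product by a bisimilar one preserves bisimilarity.

\subsection{Collatz Systems}

\begin{definition}
A \emph{Collatz system} consists of a modulus $K$, two sets
$I,H\subseteq\{0,\dots,K-1\}$ with $0\notin I$, and for each residue $r$ two
integers $3\le p_r\le q_r\le K$ such that $p_r=q_r$ if and only if $r\in H$.

For $n\in\N$ with residue $r$ modulo $K$, let $f(n)=p_rn/q_r$. The number $n$ is
\emph{initial} if $r\in I$. The \emph{mortal} numbers form the least subset of
$\N$ that contains $n$ whenever $r\in H$ or $f(n)$ is a mortal natural number.
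\end{definition}

An iteration that leaves the integers is stuck, and does not count as halting.

\begin{lemma}\label{lem:collatz}
Given a deterministic two-counter machine, one can compute a Collatz system that
has a mortal initial number if and only if the machine halts from zero counters.
\end{lemma}

\begin{proof}
Let the machine have states $1,\dots,\ell$, where $1$ is initial and $\ell$ is
halting. A step changes at most one counter, by one, and depends only on the
state and on which counters are zero. Choose distinct primes
$\pi_1,\dots,\pi_\ell>3$ and a prime $\pi>3\max_j\pi_j$, and let
$N=6\pi_1\cdots\pi_\ell$. A \emph{code} of the configuration $(j,x,y)$ is a number
$\pi_j2^x3^yu$ with $u$ coprime to $N$.

The residue of a code modulo $N$ determines $j$ and which counters are zero. If
$j\neq\ell$ and the machine moves to $(j',x+\delta,y+\varepsilon)$, assign to this
residue the ratio
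\[
\frac{\pi_{j'}\,2^\delta\,3^\varepsilon}{\pi_j\,\pi}\ <\ 1 .
\]
Multiplying the code by this ratio gives an integer if and only if $\pi$ divides
$u$. The result is then a code of the next configuration, with $u/\pi$ in place
of $u$. Assign the ratio $1$ to the residues of codes with $j=\ell$, and $1/2$ to
all remaining residues.

Write the ratios as fractions with numerators at least $3$, and let $K$ be a
multiple of $N^2$ that exceeds all denominators. Residues modulo $K$ inherit
these fractions, and $H$ is the set of residues with ratio $1$. The codes of
$(1,0,0)$ are the numbers $n$ with $\gcd(n,N^2)=\pi_1$. Let $I$ be the set of
their residues.

If the machine halts after $h$ steps, then $\pi_1\pi^h$ is initial and mortal.
Conversely, the iterates of a mortal initial number are codes of successive
configurations, and the last of them has state $\ell$.
\end{proof}

\section{The Construction}\label{sec:construction}

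Fix a Collatz system. We first define two transition systems, called
\emph{threads} $0$ and $1$, and then implement them by nets. For $i\in\{0,1\}$ we
write $\oi=1-i$. In $s\pa k$, the two states always belong to different threads,
in either order.

\subsection{The Two Threads}

A \emph{test} is a pair $t=(i,r)$ of a thread and a residue. It assigns the
\emph{weights} $w_i(t)=p_r$ and $w_\oi(t)=q_r$ to the two threads. Let $T$ be the
set of tests. The actions are
\begin{itemize}
\item the \emph{setup actions} $\inc_0,\inc_1,\go_0,\go_1$;
\item the \emph{working actions} $\dec_0,\dec_1$ and $b_t$ for $t\in T$, which
form the set $W$;
\item the actions $d_t$ and $a_t$ for $t\in T$, and one action $z$.
\end{itemize}
Thread $i$ has the following states, where $n,v\in\N$, $F\subseteq T$ and
$t\in T$:
\begin{itemize}
\item \emph{generators} $G_i(n)$, and in thread $0$ also $G_0'(n)$;
\item \emph{live states} $A_i(n,F)$ and $B_i(n,F)$, where $F$ is the set of
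\emph{flags};
\item \emph{lines} $L_t(v)$ and \emph{probes} $P(v)$.
\end{itemize}
Live states and lines have a \emph{value} for each test. For a live state $s$ of
thread $i$ with number $n$ and flags $F$, let
\[
\val_t(s)=\begin{cases}w_i(t)\,n+2&\text{if }t\notin F,\\
w_i(t)\,n+1&\text{if }t\in F.\end{cases}
\]
For lines, let $\val_t(L_t(v))=v$, and $\val_u(L_t(v))=0$ for $u\ne t$. Note that
the values of live states are positive.

We now list all steps. A step is omitted if its target would contain a negative
number.

\paragraph{Generators.}
A generator of thread $i$ has an $\inc_i$-step that adds one to its number, and a
$b_t$-labeled self-loop for every $t\in T$. Moreover
$G_1(n)\step{\go_1}A_1(n,\emptyset)$ for all $n$, and for initial $n$
\[
G_0(n)\step{\go_0}A_0(n,\emptyset),\qquad
G_0'(n)\step{\go_0}B_0(n,\emptyset).
\]

\paragraph{Live states.}
A state $s=X_i(n,F)$, with $X\in\{A,B\}$, has the steps
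\begin{align}
s&\step{\dec_i}A_i(n-1,\emptyset)\tag{countdown}\\
s&\step{b_t}X_i(n,F\cup\{t\})&&\text{for }t\in T\tag{flag}\\
s&\step{b_t}B_i(n,F)&&\text{for }t=(\oi,r)\text{ with }r\notin H\tag{handover}\\
s&\step{b_t}s&&\text{for }t=(i,n\bmod K),\text{ only if }X=A\tag{loop}\\
s&\step{\alpha}L_t(\val_t(s)-j)&&\text{for }t\in T\text{ and }(\alpha,j)\in J_t,
\tag{commit}
\end{align}
where
\[
J_t=\bigl(\{d_t\}\times\{0,1\}\bigr)\ \cup\ \bigl(W\times\{0,\dots,K\}\bigr).
\]

\paragraph{Lines.}
A state $s=L_t(v)$ has the steps
\begin{align}
s&\step{\alpha}L_t(v-j)&&\text{for }(\alpha,j)\in J_t\tag{descent}\\
s&\step{\alpha}L_t(0)&&\text{for }\alpha\in W\cup\{d_u\mid u\neq t\}\tag{jump}\\
s&\step{a_u}P(\val_u(s)),\quad s\step{a_u}P(1)&&\text{for }u\in T.\tag{probe}
\end{align}

\paragraph{Probes.}
A state $P(v)$ has a self-loop for every action other than $z$ and the setup
actions. It has the step $P(v)\step{a_u}P(1)$ for every $u\in T$. If $v\ge1$, it
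also has the step $P(v)\step{z}P(1)$.

\medskip
The lines $L_t(v)$ play the role of $D(v)$ in Example~\ref{ex:min}. Probes
replace the step at $D(0)$, which would need a zero test. The only difference
between $A_i$ and $B_i$ is the loop rule. We will use the following immediate
observation several times.
\begin{equation}\label{eq:mono}
\text{A step between live states decreases each value by an amount in }
\{0,\dots,K\}.
\end{equation}
Indeed, a countdown decreases $\val_t$ by $w_i(t)$ or $w_i(t)-1$, a flag step by
at most one, and the other steps not at all.

\subsection{Implementation by Nets}

\begin{lemma}\label{lem:nets}
For each thread one can compute a one-reversal OCN, and for each of its
generators a bisimilar configuration of that net.
\end{lemma}

\begin{proof}
Fix a thread $i$ and let $M_t=w_i(t)K$. A generator or live state with number
$n=Kc+r$, where $0\le r<K$, is represented by the counter value $c$, with $r$ and
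the remaining finite data in the control. A line $L_t(v)$, or a probe $P(v)$ that
was entered from it by $a_t$, is represented by writing $v=M_tc+e$ with
$0\le e<M_t$. The counter holds $c$, and the control holds $t$, $e$ and the kind
of state.

The states $L_t(0)$, $P(0)$ and $P(1)$ form a finite system that is closed under
steps. We add a copy of it as control states that ignore the counter. Every step
whose rule prescribes one of these states as a fixed target enters this copy.
The remaining steps are implemented as follows.
\begin{itemize}
\item An $\inc_i$-step or a countdown updates $r$ and carries to, or borrows from,
the counter. The borrow is blocked exactly if $n=0$.
\item For a live state $s$ we have $\val_t(s)=M_tc+e$, where $e$ is $w_i(t)r+1$ or
$w_i(t)r+2$. Since $w_i(t)\ge3$, we have $e<M_t$. A commit or a descent subtracts
some $j\le K\le M_t$ from $e$, and so borrows at most once. The borrow is blocked
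exactly if the result would be negative.
\item All other steps have effect $0$, except that the $z$-step of a probe with
$e=0$ has effect $-1$. So this step is enabled exactly if $v\ge1$.
\end{itemize}
Mapping each configuration to the state it represents is a bisimulation. Only
generators increment the counter. They never decrement it and cannot be
re-entered, so the net is one-reversal.
\end{proof}

\section{Correctness}\label{sec:correctness}

\subsection{Absorption}

In this subsection, a \emph{process} is a state of one thread, or a product of
states of both threads, that contains no generator. If a process $X$ contains no
probe, let $\mu_t(X)$ be the minimum of $\val_t$ over its components. We
consider the following classes of processes.
\begin{itemize}
\item $Y_1$ consists of those that contain a probe $P(v)$ with $v\ge1$.
\item $Y_0$ consists of those that contain $P(0)$ and are not in $Y_1$.
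\item $Z_t(\mu)$ consists of those $X$ that contain a line $L_t(v)$ and no probe,
and satisfy $\mu_t(X)=\mu$.
\end{itemize}
In particular $L_t(\mu)\in Z_t(\mu)$. The next lemma says that a line absorbs
everything about the other thread except for one minimum.

\begin{lemma}[Absorption]\label{lem:absorb}
Any two processes in the same class are bisimilar. Moreover,
$L_t(v)\not\sim L_t(v')$ for $v\ne v'$.
\end{lemma}

\begin{proof}
For every class and action we give a list of classes with two properties: every
step from a member of the class leads into a listed class, and from every member
each listed class can be reached. Belonging to a common class is then a
bisimulation. No process enables a setup action, and only members of $Y_1$
enable $z$.

From $Y_1$, every action other than the setup actions is enabled and leads to
$Y_1$. From $Y_0$, the actions in $W$ and all $d_u$ are enabled and lead to
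$Y_0$, because a probe with positive number can only be created by an action
$a_u$. Each $a_u$ leads to both $Y_0$ and $Y_1$.

Now let $X\in Z_t(\mu)$. Steps labeled by working actions or by some $d_u$ keep
a line $L_t(\cdot)$ in the process and create no probe, so it suffices to follow
$\mu_t$.
\begin{itemize}
\item For $\alpha\in W$ the list consists of $Z_t(0)$ and the classes
$Z_t(\mu-j)$ with $0\le j\le\min(K,\mu)$. Indeed, by \eqref{eq:mono} and the rules,
the moving component either decreases its $t$-value by at most $K$ or sets it to
$0$. The class $Z_t(0)$ is reached by a jump. The class $Z_t(\mu-j)$ is reached
by a commit or descent of a component whose $t$-value is $\mu$. If that component
is a line for another test, then $\mu=0$ and any step will do.
\item For $d_t$ the list consists of $Z_t(\mu-j)$ with $0\le j\le\min(1,\mu)$, by
the same argument. A line $L_t(\cdot)$ has no $d_t$-labeled jump, and a live
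state has no $d_t$-labeled commit for another test.
\item For $d_u$ with $u\ne t$ the list is $Z_t(0)$. A line $L_t(\cdot)$ jumps to
$L_t(0)$, and any other component moves to a line for a test different from $t$.
\item For $a_u$ only lines move. The class $Y_1$ is always reached, and $Y_0$ is
reached exactly if some line in $X$ has $u$-value $0$. For $u\ne t$ this is
always so. For $u=t$ it is equivalent to $\mu=0$, because live states have
positive values.
\end{itemize}
All lists depend only on the class, which proves the first claim.

For the second, $v$ is the least number of $d_t$-steps that lead from $L_t(v)$ to
a state with an $a_t$-successor that does not enable $z$. This number is
invariant under bisimilarity.
\end{proof}

A \emph{live pair} is a product of two live states.

\begin{lemma}\label{lem:live}
Let $X$ be a live pair.
\begin{enumerate}
\item Up to bisimilarity, the commit steps of $X$ are exactly the steps
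$X\step{\alpha}L_t(\mu_t(X)-j)$ with $t\in T$, $(\alpha,j)\in J_t$ and
$j\le\mu_t(X)$.
\item $X$ is not bisimilar to any product that contains a line.
\item If $X'$ is a live pair and $X\sim X'$, then $\mu_t(X)=\mu_t(X')$ for all
$t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A commit with parameters $t,\alpha,j$ leads to $Z_t(\mu_t(X)-j')$ for some
$0\le j'\le j$, and then $(\alpha,j')\in J_t$. If the committing component attains
the minimum, then $j'=j$. Now apply Lemma~\ref{lem:absorb}.

(2) Lines enable the actions $a_u$, and live states do not.

(3) All $d_t$-steps of $X$ are commits, and $\mu_t(X)\ge1$. So up to bisimilarity
the $d_t$-successors of $X$ are $L_t(\mu_t(X))$ and $L_t(\mu_t(X)-1)$. By
Lemma~\ref{lem:absorb} they determine $\mu_t(X)$.
\end{proof}

\subsection{Unnoticed Steps}

For a live state $s$, let $s^t$ be the state obtained by adding the flag $t$.

\begin{lemma}\label{lem:flag}
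If $s\pa k$ is a live pair with $\val_t(s)>\val_t(k)$, then
$s\pa k\sim s^t\pa k$.
\end{lemma}

\begin{proof}
Fix $t$, and let $R$ be the set of all pairs $(s\pa k,\ s^t\pa k)$ as in the
statement. We show that $R\cup{\sim}$ is a bisimulation.

Since $\val_t(s^t)\ge\val_t(s)-1\ge\val_t(k)$, the two products have the same
minimum $\mu_u$ for every test $u$. By Lemma~\ref{lem:live}(1), their commit
steps match up to $\sim$.

Every other step is answered by the same rule in the same thread. If $k$ moves,
then $\val_t(k)$ does not increase by \eqref{eq:mono}, so we stay in $R$. The
countdowns of $s$ and $s^t$ lead to the same state, and so do their flag steps
for $t$. Flag steps for other tests, handovers and loops are available to $s$
and $s^t$ alike. They lead to states $s_1$ and $s_1^t$ with
$\val_t(s_1)=\val_t(s)$, so again we stay in $R$.
\end{proof}

\subsection{Passing On the Defect}

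The next two lemmas show that the difference between $A_i$ and $B_i$ can be
observed exactly for mortal numbers.

\begin{lemma}\label{lem:immortal}
If $n$ is not mortal, then $A_i(n,F)\pa k\sim B_i(n,F)\pa k$ for every $i$, every
$F$ and every state $k$ of thread $\oi$.
\end{lemma}

\begin{proof}
The threads are finitely branching, so it suffices to prove the claim for each
$\sim_h$. We use induction on $h$, simultaneously for all $n,i,F,k$. The case
$h=0$ is trivial. Assume the claim for $h$, and let
\[
X=A_i(n,F)\pa k,\qquad X'=B_i(n,F)\pa k .
\]
Answer each step of $k$ by the same step, and each step of thread $i$ other than
the loop by the same rule. Countdowns, handovers and commits of thread $i$ then
give identical products. Steps of $k$ and flag steps give products of the same
form as $X$ and $X'$, which are related by $\sim_h$ by the induction hypothesis.

It remains to answer the loop $X\step{b_t}X$, where $t=(i,r)$ and
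$r=n\bmod K$. Since $X\sim_hX'$, it suffices to find a step $X'\step{b_t}X''$ with
$X''\sim_hX'$.

If $k$ is a generator, a line or a probe, then it has a $b_t$-labeled self-loop,
and we take $X''=X'$. So let $k$ be live, with number $m$ and flags $F'$. If
$t\in F\cup F'$, then the flag step for $t$ in one of the threads is a self-loop,
and again we take $X''=X'$. Otherwise the two components have the $t$-values
$p_rn+2$ and $q_rm+2$, and there are two cases.

\emph{Case 1: the values differ.} The component with the larger value takes its
flag step for $t$. Then $X''\sim X'$ by Lemma~\ref{lem:flag}.

\emph{Case 2: the values are equal.} Then $m=f(n)$. Since $n$ is not mortal, we
have $r\notin H$ and $m$ is not mortal. Hence $k$ has a handover labeled $b_t$,
which leads to
\[
X''=B_i(n,F)\pa B_\oi(m,F').
\]
If $k=B_\oi(m,F')$, then $X''=X'$. If $k=A_\oi(m,F')$, then $X''\sim_hX'$ by the
induction hypothesis for the number $m$ in thread $\oi$, with $B_i(n,F)$ as the
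common component.
\end{proof}

From now on we omit empty sets of flags.

\begin{lemma}\label{lem:mortal}
Let $n\ge1$ be mortal, let $m>n$, and let $k,k'\in\{A_\oi(m),B_\oi(m)\}$. Then
$A_i(n)\pa k\not\sim B_i(n)\pa k'$.
\end{lemma}

\begin{proof}
We use induction on $n$, for both threads at once. Let $r=n\bmod K$, $t=(i,r)$
and $n'=f(n)$. If $r\in H$ then $n'=n$. Otherwise $n'$ is mortal and
$1\le n'<n$.

Suppose that the two products are bisimilar. The only $\dec_\oi$-step from a live
pair to a live pair is the countdown of thread $\oi$. By
Lemma~\ref{lem:live}(2), such a countdown can only be matched by a countdown.
After $m-n'\ge1$ of these steps we obtain
\[
X=A_i(n)\pa A_\oi(n')\quad\sim\quad B_i(n)\pa A_\oi(n')=X'.
\]
All four components have the $t$-value $p_rn+2=q_rn'+2$.

The loop $X\step{b_t}X$ must be matched by a step $X'\step{b_t}X''$ with
$X''\sim X$. This step is not a commit, by Lemma~\ref{lem:live}(2). It is not a
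flag step, since in either thread that would decrease $\mu_t$, contradicting
Lemma~\ref{lem:live}(3). It is not a loop, because $B_i(n)$ has none and the loop
of $A_\oi(n')$ belongs to a test of the form $(\oi,\cdot)$. The handovers of
thread $i$ also belong to such tests.

So the step is a handover of thread $\oi$. Hence $r\notin H$, and
\[
A_\oi(n')\pa A_i(n)\ \sim\ B_\oi(n')\pa B_i(n).
\]
This contradicts the induction hypothesis for the mortal number $n'<n$ in thread
$\oi$, with $n$ in the role of $m$.
\end{proof}

\subsection{Proof of the Main Result}

\begin{proposition}\label{prop:main}
$G_0(0)\pa G_1(0)\sim G_0'(0)\pa G_1(0)$ if and only if no initial number is
mortal.
\end{proposition}

\begin{proof}
Suppose that no initial number is mortal. The pairs
$(G_0(n)\pa k,\ G_0'(n)\pa k)$, for all $n$ and all states $k$ of thread $1$, form
a bisimulation together with $\sim$. Indeed, $\go_0$-steps lead to bisimilar
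products by Lemma~\ref{lem:immortal}, and all other steps preserve the form of
the pair.

Conversely, let $n$ be initial and mortal. Then $n\ge1$, because $0\notin I$. From
each of the two products there is exactly one path labeled
$\inc_0^{\,n}\,\inc_1^{\,n+1}\,\go_0\,\go_1$. These paths end in
$A_0(n)\pa A_1(n+1)$ and $B_0(n)\pa A_1(n+1)$, which are not bisimilar by
Lemma~\ref{lem:mortal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Halting of deterministic two-counter machines from zero counters is
$\Sigma^0_1$-complete \cite{Min67}. Lemma~\ref{lem:collatz},
Proposition~\ref{prop:main} and Lemma~\ref{lem:nets} reduce its complement to
bisimilarity for products of one-reversal OCNs. For the upper bound, products of
OCNs are finitely branching with computable successors. So each $\sim_h$ is
decidable, and non-bisimilarity is semidecidable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pad}]
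Assume that the two nets have disjoint sets of control states, and let $X$ be a
fresh symbol.

A PAD system \cite{May00} rewrites terms built from constants by sequential
composition $\cdot$ and parallel composition $\pa$. The left side of a rule is a
sequential composition of constants. Rules apply, modulo associativity, in any
parallel component and at the left end of a sequential composition. Translate a
transition $(p,a,d,q)$ with $d=0$, $1$ or $-1$ into the rule
\[
p\step{a}q,\qquad p\step{a}q\cdot X,\qquad\text{or}\qquad p\cdot X\step{a}q,
\]
respectively. The term $(p\cdot X^m)\pa(q\cdot X^n)$ then has exactly the steps
of the product $pm\pa qn$.

A ground tree rewrite system \cite{Loe03} has finitely many rules, each of which
replaces a fixed finite subtree by another. Treat $X$ as a unary symbol and the
control states as leaves, and use the rules $p\step{a}q$, $p\step{a}X(q)$ and
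$X(p)\step{a}q$. For a fresh binary symbol $g$, the tree $g(X^m(p),X^n(q))$ has
exactly the steps of $pm\pa qn$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Strong bisimilarity is decidable for one OCN, and even for one pushdown
automaton, but becomes undecidable as soon as two OCNs run independently. The
reason is that bisimilarity cannot tell which component made a step. A product
can therefore behave like the minimum of two counters, and the presence of an
unnoticed step reveals whether they differ.

In the hierarchy of process rewrite systems, this leaves PA as the only class for
which the decidability of strong bisimilarity is unknown. The identity of
Example~\ref{ex:min} can be expressed in PA, so any decision procedure will have
to account for it. Our reduction does not carry over, however. A commit step
chooses a test, and the control state must remember this choice while the whole
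counter is read at the corresponding rate. A PA process has no such memory when
it pops its stack.

Our nets are also not normed, since probes can never terminate, and we use this
in an essential way. Bisimilarity for normed PAD is not settled here. Finally, the
number of actions in our construction depends on the simulated machine, and we do
not know whether a fixed small alphabet suffices.

\end{document}
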